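\documentclass[a4paper,11pt]{article}

\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\pref}{\sqsubseteq}
\newcommand{\npref}{\not\sqsubseteq}
\newcommand{\orig}{\mathrm{orig}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\osem}[1]{\sem{#1}_o}
\newcommand{\trans}[2]{\xrightarrow{\,#1\,|\,#2\,}}
\newcommand{\cp}{\mathsf{copy}}
\newcommand{\nx}{\mathsf{next}}
\newcommand{\Tfirst}{T_{\mathit{first}}}
\newcommand{\Tlast}{T_{\mathit{last}}}
\newcommand{\pfail}{p_{\mathit{fail}}}
\newcommand{\pend}{p_{\mathit{end}}}
\newcommand{\CC}{\mathcal C}

\title{Undecidability of regular resynchronizability\\ follows from counting origins}
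\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuperberg and Martens proved that one cannot decide whether a transducer is contained in another up to an unknown bounded regular resynchronizer. We give a short and self-contained proof, by a direct reduction from the halting problem. One of our two transducers writes its whole output at the first input position, so that it suffices to count the origins used by the other. The regularity of resynchronizers is never used. The proof covers the full statement: one-way transducers, equivalence as well as containment, and every class of bounded resynchronizers containing the shifts.
\end{abstract}

\section{Introduction}

Containment and equivalence of non-deterministic transducers are undecidable \cite{FR68,Gri68}. In the \emph{origin semantics} of Boja\'nczyk \cite{Boj14}, each output letter is linked to the input position where it was written, and both problems become decidable, even for two-way transducers \cite{BMPP18}. \emph{Resynchronizers} make this comparison more flexible, by allowing origins to move in a prescribed way. They come in a \emph{rational} version for one-way transducers \cite{FJLW16}, and in a \emph{bounded regular} version for two-way transducers \cite{BMPP18}. In both cases, containment up to a given resynchronizer is decidable.

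Bose, Krishna, Muscholl, Penelle and Puppis \cite{BKMPP19} asked whether one can decide that a suitable resynchronizer exists. They answered negatively for rational resynchronizers. For bounded regular ones they obtained decidability on unambiguous transducers, and Kuperberg and Martens \cite{KM20} then showed undecidability in general.

The proof in \cite{KM20}, which is the only one we know of, builds two transducers from a Turing machine, one lagging a configuration behind the other. An argument on the automaton of a bounded regular resynchronizer shows that it has \emph{limited traversal}, and hence cannot absorb this lag when the configurations grow. That reduction needs regularity: its left-hand transducer writes boundedly many letters per position, so boundedness alone is no obstacle.

In this work, we take for the left-hand side the transducer $\Tfirst$ that writes an arbitrary word at the first input position. All origins must then be moved to the same place, and the definition of boundedness says directly that there can only be boundedly many of them. The right-hand transducer writes at every position until it finds an error in an alleged computation of a Turing machine. If the machine halts, an error is always found within a fixed prefix of the input. Otherwise, arbitrarily many origins are needed. The two proofs compare as follows:

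\begin{center}\small
\begin{tabular}{|l|l|l|}
\cline{2-3}
\multicolumn{1}{l|}{} & Proof of \cite{KM20} & This proof\\
\hline
Reduction from & halting, through tape boundedness & halting\\
\hline
Positive instances & bound the lag along the whole run & all origins lie in a fixed prefix\\
\hline
Negative instances & count traversals in a pair of graphs & count origins in one graph\\
\hline
Tools on resynchronizers & MSO to automata, limited traversal & the definitions only\\
\hline
\end{tabular}
\end{center}

The simplification comes from the choice of $\Tfirst$. The gadgets around it are adapted from earlier work, although we prove all that we use about them. A union of two transducers, each looking for a mismatch with one function, is the classical device for the undecidability of universality of rational relations, see \cite{FR68} and \cite[Chapter~III]{Ber79}. Each of our two components is a variant of the transducer $T_{\mathit{up}}$ of \cite{KM20}. That paper also has $\Tfirst$ among its examples, and its appendix notes on one such example that unboundedly many origins cannot be sent to the first position. Describing a computation by the agreement of a copying transducer with a next-configuration transducer is a known technique, used for instance by Burjons, Frei and Raszyk \cite{BFR20}, and close to the infinite Post Correspondence Problem \cite{Ruo85}. The idea that a terminating computation leaves only boundedly many steps to check also appears in work on Kleene algebra \cite{XZKW26}.

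\subsection*{Notations}
We write $[i,j]=\{i,\dots,j\}$, which is empty if $j<i$. The length of a word $u$ is $|u|$, its positions form the set $[1,|u|]$, and $u_{\le i}$ is its prefix of length $i$. The prefix order on finite and infinite words is $\pref$, and $\eps$ is the empty word. As in \cite{KM20}, inputs of transducers are non-empty.

\section{Transductions}

A \emph{one-way non-deterministic transducer} (1NT) from $\Sigma$ to $\Gamma$ is a finite automaton, with sets of initial and final states, whose transitions $p\trans{a}{v}q$ read $a\in\Sigma\cup\{\eps\}$ and write $v\in\Gamma^*$. A \emph{run} on $(u,v)$ is a path from an initial to a final state that reads $u$ and writes $v$.

The \emph{origin} of an output position is the position of the input head when it is written. During an $\eps$-transition, the head is on the next letter to be read, or on the last letter if none remains. A run thus yields an \emph{origin graph} $(u,v,\orig)$, where $\orig:[1,|v|]\to[1,|u|]$. We call \emph{origins} of the graph the elements of the image of $\orig$. The set of origin graphs of a transducer $T$ is $\osem T$. The disjoint union $T\cup T'$ of two transducers satisfies $\osem{T\cup T'}=\osem{T}\cup\osem{T'}$.

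For a letter $a$ and a regular language $L\subseteq\Gamma^*$, we use $p\trans{a}{L}q$ as a shorthand: from $p$, enter a fresh copy of an automaton for $L$, write a word of $L$ by $\eps$-transitions, then read $a$ and go to $q$. The whole word has the position of $a$ as its origin.

In a \emph{two-way} transducer (2NT), each transition moves the head left or right. Our 1NTs never write after consuming their input. They become 2NTs with the same origin graphs when each $\eps$-transition is replaced by a step to the right followed by a silent step back.

\section{MSO Resynchronizers}

We use the definitions of \cite{BMPP18}, in the form given in \cite{KM20}.

\begin{definition}
A \emph{regular resynchronizer} $R$ is a formula $\gamma(\bar I,x,y)$ of monadic second-order logic (MSO) over input words, where $x,y$ are positions and $\bar I$ is a tuple of sets of positions, called \emph{parameters}. The relation $\sem R$ consists of the pairs $\big((u,v,\orig),(u,v,\orig')\big)$ for which some value of $\bar I$ satisfies
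\[(u,\bar I,\orig(z),\orig'(z))\models\gamma\qquad\text{for all }z\in[1,|v|].\]
We write $T_1\subseteq R(T_2)$ if each $\sigma_1\in\osem{T_1}$ satisfies $(\sigma_2,\sigma_1)\in\sem R$ for some $\sigma_2\in\osem{T_2}$.
\end{definition}

\begin{definition}
The resynchronizer $R$ has \emph{bound} $k$ if, whenever $u$, $\bar I$ and $y$ are fixed, at most $k$ positions $x$ satisfy $(u,\bar I,x,y)\models\gamma$. It is \emph{bounded} if it has a bound.
\end{definition}

\begin{example}
The \emph{$k$-shift} $S_k$ is given by the formula $y\le x\le y+k$. It has bound $k+1$, and relates every origin graph to itself.
\end{example}

\section{Resynchronizability}

\subsection{Containment relation}
Let $\CC$ be a class of bounded regular resynchronizers. We write $T_1\preceq_\CC T_2$ if $T_1\subseteq R(T_2)$ for some $R\in\CC$, and $T_1\sim_\CC T_2$ if moreover $T_2\preceq_\CC T_1$. The subscript is dropped when $\CC$ is the class of all bounded regular resynchronizers.

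\subsection{Counting origins}
Let $\Tfirst$ have initial state $s_0$, final state $s_1$, and for each $a\in\Sigma$ the transitions
\[s_0\trans{a}{\Gamma^*}s_1\qquad\text{and}\qquad s_1\trans{a}{\eps}s_1.\]
On each pair $(u,v)\in\Sigma^+\times\Gamma^*$ it has exactly one origin graph, which sends every output position to $1$. The next lemma is all we need to know about resynchronizers.

\begin{lemma}\label{lem:count}
Let $T$ be a transducer from $\Sigma$ to $\Gamma$, and $k\in\N$.
\begin{enumerate}
\item[(a)] If on every pair $(u,v)$ some graph of $T$ has all its origins in $[1,k+1]$, then $\Tfirst\subseteq S_k(T)$.
\item[(b)] If $\Tfirst\subseteq R(T)$ and $R$ has bound $k$, then on every pair $(u,v)$ some graph of $T$ has at most $k$ origins.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The $k$-shift can move any position of $[1,k+1]$ to $1$.

(b) Apply the containment to the graph of $\Tfirst$ on $(u,v)$. We get a graph of $T$ on $(u,v)$ and a value of $\bar I$ such that every origin $x$ of this graph satisfies $(u,\bar I,x,1)\models\gamma$. There are at most $k$ such $x$.
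\end{proof}

\begin{remark}
The original resynchronizers of \cite{BMPP18} have one formula $\gamma$ for each of finitely many types of output positions, and further constraints that only shrink $\sem R$. For them, item~(b) holds with $k$ multiplied by the number of types, so our results apply to that definition too.
\end{remark}

\section{Undecidability of containment and equivalence}

We can now state and prove the theorem of Kuperberg and Martens.

\begin{theorem}[\cite{KM20}]\label{thm:main}
Let $\CC$ be any class of bounded regular resynchronizers containing $S_k$ for all $k\in\N$. Both $T_1\preceq_\CC T_2$ and $T_1\sim_\CC T_2$ are undecidable for 1NTs $T_1,T_2$. In particular, $\preceq$ and $\sim$ are undecidable on 1NTs and on 2NTs.
\end{theorem}

The reduction is from the halting problem on empty input.

\subsection{The sliding window}

Let $M$ be a deterministic Turing machine with a bi-infinite tape, tape alphabet $A$, blank symbol $B$ and state set $Q$. It starts in state $q_0$ on cell $0$ of a blank tape. It halts only by entering the state $q_f$, after which we let its configuration repeat forever.

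A cell is described by a letter of $C=A\cup(Q\times A)$, where a pair marks the head and gives the state. Let $c_t\in C^{2t+1}$ describe the cells $-t,\dots,t$ after $t$ steps; all other cells are then described by $B$. In particular $c_0=(q_0,B)$. With a new symbol $\#$, we set
\[\Gamma=C\cup\{\#\},\qquad \Sigma=\Gamma\setminus(\{q_f\}\times A),\qquad H=c_0\,\#\#\,c_1\,\#\#\,c_2\,\#\#\cdots\in\Gamma^\omega.\]
Thus $M$ halts if and only if its \emph{history} $H$ contains a letter outside $\Sigma$.

If three consecutive cells contain $xyz$, the table of $M$ determines the content $f(xyz)$ of the middle one after one step. We extend this to a map $f:\Gamma^3\to C$ by reading $\#$ as $B$, with an arbitrary value on triples containing several heads. Define $\cp,\nx:\Gamma^3\to\Gamma^+$ by
\[
\cp(xyz)=z,\qquad\qquad
\nx(xyz)=\begin{cases}
\#\,c_0\,\#\# & \text{if } xyz=\#\#\#,\\
f(xyz)\,\#\# & \text{if } x\ne\# \text{ and } yz=\#\#,\\
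f(xyz) & \text{otherwise.}
\end{cases}
\]
The \emph{windows} of a finite or infinite word $u$ are the successive factors $w_0,w_1,\dots$ of length $3$ of $\#\#\#u$. So $w_0=\#\#\#$, and for $i\ge1$ the window $w_i$ ends with the $i$-th letter of $u$. For $g\in\{\cp,\nx\}$ we put
\[g[u]=g(w_0)\,g(w_1)\,g(w_2)\cdots.\]
Notice that $\cp[u]=\#u$, and that $u'\pref u$ implies $g[u']\pref g[u]$.

\begin{lemma}\label{lem:window}
A word $u\in\Gamma^*$ is a prefix of $H$ if and only if $\cp[u]$ and $\nx[u]$ are prefixes of a common word $v\in\Gamma^*$.
\end{lemma}
\begin{proof}
We first check that $\nx[H]=\#H$. The window $w_0$ produces $\#c_0\#\#$. The windows ending in the block $c_t\#\#$ are the factors of length $3$ of $\#\#c_t\#\#$, and are centred on the cells $-t-1,\dots,t+1$. None of them is $\#\#\#$, and exactly the last one ends with $\#\#$. Together they therefore produce $c_{t+1}\#\#$, as required.

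($\Rightarrow$) If $u\pref H$, then $\cp[u]$ and $\nx[u]$ are both finite prefixes of $\#H$.

($\Leftarrow$) We use induction on $|u|$, the case $u=\eps$ being trivial. Let $u=u'a$ with $a\in\Gamma$. By induction $u'\pref H$, so $\nx[u']\pref\#H$. The words $\#u$ and $\nx[u']$ are both prefixes of $v$, and $|\nx[u']|\ge|u'|+4>|\#u|$. Hence $\#u\pref\nx[u']\pref\#H$.
\end{proof}

\subsection{From windows to transducers}

For $g\in\{\cp,\nx\}$, we build a 1NT $T_g$ from $\Sigma$ to $\Gamma$. It writes $g[u]$ one window at a time. It may write all its remaining output at once, but only by departing from $g[u]$, or on the last input letter.

Its states are the triples of $\Gamma^3$, among which $\#\#\#$ is initial, and two final states $\pfail$ and $\pend$. For all $xyz\in\Gamma^3$ and $a\in\Sigma$, it has the transitions
\[
\begin{array}{l@{\qquad}l}
\text{(follow)} & xyz\trans{a}{g(xyz)}yza,\\[2mm]
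\text{(fail)} & xyz\trans{a}{\Gamma^*\setminus g(xyz)\Gamma^*}\pfail\quad\text{and}\quad \pfail\trans{a}{\eps}\pfail,\\[2mm]
\text{(end)} & xyz\trans{a}{\Gamma^*}\pend.
\end{array}
\]

\begin{lemma}\label{lem:run}
Let $(u,v)\in\Sigma^+\times\Gamma^*$, and let $i\ge0$ be least such that $i=|u|-1$ or $g[u_{\le i}]\npref v$. Then $T_g$ has exactly one origin graph on $(u,v)$, and its set of origins is $[1,i]$ or $[1,i+1]$.
\end{lemma}
\begin{proof}
Let $w_0,w_1,\dots$ be the windows of $u$. A run reading $u$ starts with some number $j<|u|$ of (follow) transitions. They write the non-empty words $g(w_0),\dots,g(w_{j-1})$ at positions $1,\dots,j$, and lead to the state $w_j$. The run then moves to $\pfail$ or $\pend$, writing the rest of its output at position $j+1$.

Such a run can have output $v$ exactly when two conditions hold. First, $g(w_0)\cdots g(w_{j-1})\pref v$. Second, either $j=|u|-1$, so that (end) can be used, or $g(w_0)\cdots g(w_j)\npref v$, so that (fail) can be used. Since $g(w_0)\cdots g(w_\ell)=g[u_{\le\ell}]$ for every $\ell$, these two conditions say that $j=i$.
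\end{proof}

\begin{example}
Suppose that $M$ starts by writing $a$, moving right and entering $q_1\ne q_f$. Abbreviating $(q,B)$ to $q$, we have $H=q_0\#\#Baq_1\#\#\cdots$. Here is what each transducer writes at each position of the input $u=q_0\#\#B$, in order to produce $v=\#q_0\#\#Baq_1\#\#$.
\[
\begin{array}{l|cccc}
\text{Input} & q_0 & \# & \# & B\\
\hline
\Tfirst & \#q_0\#\#Baq_1\#\# & \eps & \eps & \eps\\
T_{\cp} & \# & q_0 & \# & \#Baq_1\#\#\\
T_{\nx} & \#q_0\#\# & B & a & q_1\#\#
\end{array}
\]
Neither $T_{\cp}$ nor $T_{\nx}$ can finish early. If the first input letter is changed, then $T_{\cp}$ sees a mismatch with $v$ and finishes writing at position $2$.
\end{example}

Let $T_M=T_{\cp}\cup T_{\nx}$. This 1NT is computable from $M$.

\begin{theorem}\label{thm:reduction}
If $M$ halts, then $\Tfirst\subseteq S_k(T_M)$ for some $k$. Otherwise, $\Tfirst\not\preceq T_M$.
\end{theorem}
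\begin{proof}
Suppose that $M$ halts, and choose $k$ such that the $k$-th letter of $H$ is not in $\Sigma$. Let $(u,v)\in\Sigma^+\times\Gamma^*$. If $|u|>k$, then $u_{\le k}\npref H$, so Lemma~\ref{lem:window} gives $g\in\{\cp,\nx\}$ with $g[u_{\le k}]\npref v$. If $|u|\le k$, take either $g$. In both cases Lemma~\ref{lem:run} applies with $i\le k$, so $T_g$ has a graph on $(u,v)$ with all origins in $[1,k+1]$. By Lemma~\ref{lem:count}(a), $\Tfirst\subseteq S_k(T_M)$.

Suppose now that $M$ does not halt, and let $k\in\N$. The word $u=H_{\le k+2}$ is in $\Sigma^+$, and Lemma~\ref{lem:window} gives a word $v$ extending both $\cp[u]$ and $\nx[u]$. For both choices of $g$, Lemma~\ref{lem:run} applies with $i=k+1$. So every graph of $T_M$ on $(u,v)$ has more than $k$ origins. By Lemma~\ref{lem:count}(b), no resynchronizer $R$ with bound $k$ satisfies $\Tfirst\subseteq R(T_M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
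By Theorem~\ref{thm:reduction}, $\Tfirst\preceq_\CC T_M$ if and only if $M$ halts.

For equivalence we take a union, as in \cite{KM20}: let $T'=\Tfirst\cup T_M$. We always have $T_M\subseteq S_0(T')$. If $M$ halts, then $T'\subseteq S_k(T_M)$ for some $k$, because $S_k$ also relates each graph of $T_M$ to itself. If $M$ does not halt, then $T'\not\preceq T_M$, because $\Tfirst\not\preceq T_M$. Hence $T'\sim_\CC T_M$ if and only if $M$ halts.
\end{proof}

The same construction also gives the undecidability of rational resynchronizability \cite{BKMPP19}, in the stronger form obtained in \cite{KM20}. The definition and the proof are in Appendix~\ref{ap:rational}.

\begin{theorem}[\cite{KM20}]\label{thm:rational}
The existence of a rational resynchronizer $R'$ with $T_1\subseteq R'(T_2)$ is undecidable for 1NTs $T_1,T_2$, even if a bounded regular resynchronizer $R$ with $T_1\subseteq R(T_2)$ is supplied.
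\end{theorem}

\section{Conclusion}

We derived the undecidability of resynchronizability from the halting problem and the definition of boundedness. By Lemma~\ref{lem:run}, it holds already for two transducers that both compute the full relation $\Sigma^+\times\Gamma^*$. Since Lemma~\ref{lem:count} does not use the fact that $\gamma$ is an MSO formula, it also persists if $\gamma$ may be an arbitrary bounded relation. No stronger logic for bounded resynchronizers can therefore restore decidability.

The characterization of $\preceq$ by limited traversal in \cite{KM20} is a result of independent interest, which we neither use nor reprove. Like the original reduction, ours relies on non-functional transducers, and does not address the functional case left open there.

\appendix
\section{Undecidability for rational resynchronizers}\label{ap:rational}

This appendix is not needed for Theorem~\ref{thm:main}.

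Make the input and output alphabets disjoint by renaming. An origin graph of a 1NT on input $a_1\cdots a_n$ is encoded by the \emph{interleaved word} $a_1v_1\cdots a_nv_n$, where $v_i$ is the part of the output with origin $i$. A \emph{rational resynchronizer} is a set of pairs of interleaved words that is regular as a language over $(\Sigma\uplus\Gamma)^2$, and in which the two words of each pair have the same input and the same output. Containment up to such a resynchronizer is defined as before.

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
Let $\Tlast$ be a 1NT that writes an arbitrary word at the last input position, and nothing elsewhere. Take $T_1=\Tfirst$ and $T_2=T_M\cup\Tlast$. The formula ``$x$ is the last position'' defines a resynchronizer $R$ with bound $1$ such that $T_1\subseteq R(T_2)$. We show that a rational $R'$ with $T_1\subseteq R'(T_2)$ exists if and only if $M$ halts.

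Suppose that $M$ halts, and take $k$ as in the proof of Theorem~\ref{thm:reduction}. Let $R'$ consist of the pairs
\[(a_1v_1a_2v_2\cdots a_jv_j\,u',\ \ a_1v_1v_2\cdots v_j\,a_2\cdots a_j\,u')\]
with $1\le j\le k+1$, $a_1,\dots,a_j\in\Sigma$, $v_1,\dots,v_j\in\Gamma^*$ and $u'\in\Sigma^*$. When the two words are read in parallel, the first is ahead by at most $k$ input letters, and the second by equally many output letters. An automaton can store these letters, so $R'$ is rational. On every pair $(u,v)$, some graph of $T_M$ has all its origins in $[1,k+1]$. Hence $T_1\subseteq R'(T_2)$.

Suppose that $M$ does not halt, and that $T_1\subseteq R'(T_2)$, where $R'$ is recognized by an automaton with $N$ states. Call \emph{excess} of a word over $(\Sigma\uplus\Gamma)^2$ the number of input letters in its first component minus the number in its second. Accepted words have excess $0$. Any prefix of an accepted word can be completed to an accepted word by fewer than $N$ letters, so its excess is less than $N$.

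Let $n=N+1$ and $u=H_{\le n}$, and let $v$ be a word of length at least $5n$ extending $\cp[u]$ and $\nx[u]$. By Lemma~\ref{lem:run} and its proof, a run of $T_M$ on $(u,v)$ takes (follow) transitions at the first $n-1$ positions, each writing at most four letters. A run of $\Tlast$ writes nothing there. So every interleaved word of $T_2$ on $(u,v)$ has all $n$ input letters among its first $5n$ letters, whereas that of $\Tfirst$ has only one. Some accepted word thus has a prefix of excess $n-1=N$, a contradiction.
\end{proof}

\end{document}
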